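# A short proof of the quantum Gilbert representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaghmandan, Crann and Neufang proved that the convolution maps $L^1(\mathbb G)\to L^\infty(\mathbb G)$ factoring through a row Hilbert space are exactly the completely bounded multipliers of the dual, for two classes of locally compact quantum groups. They used a different method for each class. We obtain both cases, with the same matrix-level constants and weak\* statements, from one change of variables. A supplement uses the same formulas to shorten the proof of their theorem on completely nuclear maps.

## 1. The theorem and what is new

Let $\mathbb G$ be a locally compact quantum group. Put $M=L^\infty(\mathbb G)$ and $L^1=M_*$, and let $\Delta$ be the coproduct. Write
$$\Gamma=\Gamma^{2,r}_{L^1}(L^1,M)=(L^1\otimes^h_{L^1}L^1)^*$$
for the operator space of right $L^1$-module maps $L^1\to M$ that factor through a row Hilbert space. We identify $X\in M\bar\otimes M$ with the map $f\mapsto(f\otimes\mathrm{id})X$.

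**Theorem 1** ([ACN, Theorems 4.1 and 4.12]).

**(a)** *If $\widehat{\mathbb G}$ is quasi-SIN, then $M^l_{cb}(L^1(\widehat{\mathbb G}'))=M(\widehat{\mathbb G}')$ completely isometrically, and $x\mapsto\Delta(x)$ is a complete isometry of this space onto $\Gamma$.*

**(b)** *Suppose that $\mathbb G$ has trivial scaling group (as every Kac algebra does) and that the irreducible unitary corepresentations of $\widehat{\mathbb G}$ have dimension at most $d$. Then $x\mapsto\Delta(x)$ is a bijection of $M^l_{cb}(L^1(\widehat{\mathbb G}'))$ onto $\Gamma$. This map and its inverse have cb-norm at most $d$.*

*In both cases the map is a weak\* homeomorphism. Its preadjoint identifies $L^1\otimes^h_{L^1}L^1$, with the same constants, with $C_0(\widehat{\mathbb G}')$ in (a) and with the predual of the multiplier space in (b). Also $\Gamma\cong M^l_{cb}(L^1(\widehat{\mathbb G}))$, weak\* homeomorphically and with the same constants.*

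**Previous proofs.** For groups this is Gilbert's theorem, which has a short proof by Jolissaint [J]. The only proof of Theorem 1 that I know is in [ACN]. There, (a) uses the Ruan–Xu splitting of the coproduct [RX], followed by an asymptotic estimate. Part (b) is a long commutator computation, which uses:

- the representation and commutation theorems of Junge, Neufang and Ruan [JNR];
- a commutant formula of Kasprzak and Sołtan [KS];
- co-amenability of $\mathbb G$, deduced from nuclearity through [Cr];
- Daws's kernel formula and weak\*-continuity theorem [D2].

**What is new.** The proof below uses none of these results. For a group, the relevant change of variables is
$$x(st)=a(s)b(t)\iff a(s^{-1})\,b(st)=x(t).$$
The operation $a(s)\mapsto a(s^{-1})$ has two quantum versions. The antipode preserves this equivalence exactly but may increase matrix norms, and bounded degree controls the increase. Conjugation by $\hat JJ$ preserves matrix norms but introduces the conjugation corepresentation, and the quasi-SIN condition removes it. Lemma 3 makes both statements precise.

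Lemmas 1 and 2 are known (see [Cr] and [JNR, D1]), and we include direct proofs. The proof of Lemma 2 adapts Jolissaint's argument, as does [D1]. Lemma 3(ii) is an operator form of the Hopf-algebra formula for the inverse of $a\otimes b\mapsto(a\otimes1)\Delta(b)$; compare [VVD]. The twist by $\hat JJ$ comes from [RX, ACN].

## 2. Notation and standard facts

### Quantum groups

We use leg notation, so $x_1=x\otimes1$ and $x_2=1\otimes x$. Flips are denoted by $\sigma$ on Hilbert spaces and by $\Sigma$ on algebras. Put $H=L^2(\mathbb G)$, $N=L^\infty(\widehat{\mathbb G})'$ and $N_0=C_0(\widehat{\mathbb G}')$. The following facts are from [KV1, KV2].

**(Q1)** The fundamental unitaries $W\in M\bar\otimes N'$ and $V\in N\bar\otimes M$ satisfy
$$\Delta(x)=W^*x_2W=Vx_1V^*,\qquad(\mathrm{id}\otimes\Delta)V=V_{12}V_{13}.$$
The map $\rho(f)=(\mathrm{id}\otimes f)V$ is an injective homomorphism on $L^1$. Its range is norm dense in $N_0$ and weak\* dense in $N$. Moreover, $V$ is a multiplier of $N_0\otimes C_0(\mathbb G)$.

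**(Q2)** The modular conjugations satisfy $(\hat J\otimes J)W(\hat J\otimes J)=W^*$. With $U=\hat JJ$ we have $U^*MU=M'$. The dual fundamental unitaries are
$$\hat W=\sigma W^*\sigma=U_1^*V^*U_1,\qquad \hat V=U_1^*W^*U_1 .$$

**(Q3)** The unitary antipode $R$ is a normal involutive $*$-anti-automorphism of $M$. It preserves $C_0(\mathbb G)$ and satisfies $(R\otimes R)\Delta=\Sigma\Delta R$. If the scaling group is trivial, then $R((\mathrm{id}\otimes\omega)W)=(\mathrm{id}\otimes\omega)(W^*)$ for all normal $\omega$.

Let $Z=W^*\hat V$, the flip of the conjugation corepresentation $\hat W\sigma\hat V\sigma$. By definition [ACN, Definition 3.1], $\widehat{\mathbb G}$ is *quasi-SIN* if there is a net of unit vectors $\xi_i\in H$ such that
$$\|(V-1)(\xi_i\otimes\eta)\|\to0,\qquad\|(Z-1)(\xi_i\otimes\eta)\|\to0\qquad(\eta\in H).\tag{1}$$

### Matrices

A *matrix over $M$* is a possibly infinite matrix with entries in $M$ that defines a bounded operator. Maps, leg subscripts, and multiplication by a single operator are applied entrywise. If $a$ has size $n\times I$ and $b$ has size $I\times n$, then
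$$a_1b_2=\Big[\sum_k a_{rk}\otimes b_{ks}\Big]_{r,s},\qquad aTb=\Big[\sum_k a_{rk}Tb_{ks}\Big]_{r,s},$$
with weak\* convergent sums. The map $T\mapsto aTb$ is normal and has cb-norm at most $\|a\|\|b\|$. We use three standard operator space facts [BS, ER, BLM].

**(O1)** One has $\Gamma^{2,r}(L^1,M)=(L^1\otimes^hL^1)^*$. The $n\times n$ matrices over this space are the tensors $X=a_1b_2$, with $a,b$ matrices over $M$. The norm of $X$ is $\inf\|a\|\|b\|$.

**(O2)** A completely bounded map $\mu:N_0\to\mathbb M_n$ has the form $\alpha\pi(\cdot)\beta$, with $\pi$ a nondegenerate representation and $\|\alpha\|\|\beta\|=\|\mu\|_{cb}$. A normal completely bounded map $L:N\to\mathbb M_n(B(H))$ has the form $T\mapsto pTq$, with $p,q$ matrices over $B(H)$ and $\|p\|\|q\|=\|L\|_{cb}$.

**(O3)** A normal completely bounded map $\phi$ has normal amplifications $\phi\otimes\mathrm{id}$ to von Neumann tensor products, of norm at most $\|\phi\|_{cb}$.

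### Three norms

For $x\in\mathbb M_n(M)$ define:

- $\|x\|_\Gamma=\inf\{\|a\|\|b\|:\Delta(x)=a_1b_2\}$;
- $\|x\|_{\rm mult}=\|L\|_{cb}$, where $L:N\to\mathbb M_n(N)$ is normal and completely bounded, and $(L\otimes\mathrm{id})V=x_2V$;
- $\|x\|_{\rm meas}=\|\mu\|_{cb}$, where $\mu:N_0\to\mathbb M_n$ is bounded and $\mu(\rho(f))=f(x)$ for all $f\in L^1$.

Each quantity is $\infty$ if no such factorization or map exists. The maps $L$ and $\mu$ are unique by (Q1).

The equation for $L$ says that $x\,(\omega\otimes\mathrm{id})V=(\omega\circ L\otimes\mathrm{id})V$ for all $\omega\in N_*$. So $\|\cdot\|_{\rm mult}$ is by definition the matrix norm of $M^l_{cb}(L^1(\widehat{\mathbb G}'))$. Likewise $\|\cdot\|_{\rm meas}$ is the matrix norm of $M(\widehat{\mathbb G}')=N_0^*$, embedded in $M$ by $\mu\mapsto(\mu\otimes\mathrm{id})V$.

## 3. Three lemmas

A tensor $X\in M\bar\otimes M$ defines a right module map exactly when $(\Delta\otimes\mathrm{id})X=(\mathrm{id}\otimes\Delta)X$.

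**Lemma 1.** *The solutions of this equation are the tensors $\Delta(x)$ with $x\in M$.*

*Proof.* These tensors are solutions by coassociativity. Conversely, the equation reads $W_{12}^*X_{23}W_{12}=V_{23}X_{12}V_{23}^*$. Since $W_{12}$ and $V_{23}$ commute,
$$V_{23}^*X_{23}V_{23}=W_{12}X_{12}W_{12}^*.$$
The left side is trivial in the first leg, so $WXW^*=1\otimes x$ for some $x\in B(H)$. It remains to show that $x\in M$.

For $y\in M$, the tensor $X$ commutes with $1\otimes JyJ$. Hence $1\otimes x$ commutes with
$$W(1\otimes JyJ)W^*=(\hat J\otimes J)\Delta(y)(\hat J\otimes J).$$
So $JxJ$ commutes with all slices $(f\otimes\mathrm{id})\Delta(y)$. These span a weak\* dense subspace of $M$: if $g\in L^1$ annihilates them, then $\rho(f)\rho(g)=0$ for all $f$, and so $g=0$. Thus $JxJ\in M'$ and $x\in M$. ∎

For matrices $c,b$ over $M$, the map $\Theta(T)=cTb$ satisfies
$$(\Theta\otimes\mathrm{id})V=c_1Vb_1=c_1\Delta(b)\,V.\tag{2}$$

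**Lemma 2.** *For every $x\in\mathbb M_n(M)$,*
$$\|x\|_{\rm mult}=\inf\{\|c\|\|b\|:\ c,b\text{ matrices over }M,\ \ c_1\Delta(b)=x_2\}.$$

*Proof.* If $c_1\Delta(b)=x_2$, then (2) gives $(\Theta\otimes\mathrm{id})V=x_2V$. Slicing shows that $\Theta$ maps $\rho(L^1)$, and hence $N$, into $\mathbb M_n(N)$. This proves "$\le$".

Conversely, let $(L\otimes\mathrm{id})V=x_2V$ and write $L(T)=pTq$ as in (O2). Work with three legs $0,1,2$, so that the equation becomes $p_0V_{02}q_0V_{02}^*=x_2$. Put
$$\tilde c=V_{01}p_0V_{01}^*,\qquad\tilde b=V_{01}q_0V_{01}^*.$$
These are matrices over $B(H)\bar\otimes M$, and (Q1) gives
$$\tilde c\cdot(\mathrm{id}\otimes\Delta)(\tilde b)=V_{01}\big(p_0V_{02}q_0V_{02}^*\big)V_{01}^*=x_2 .$$
Fix a unit vector $\zeta$ in leg $0$, and set $c=(\zeta^*\otimes1)\tilde c$ and $b=\tilde b(\zeta\otimes1)$. Expanding leg $0$ in an orthonormal basis makes $c$ and $b$ matrices over $M$. They satisfy $c_1\Delta(b)=x_2$ and $\|c\|\|b\|\le\|L\|_{cb}$. ∎

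**Lemma 3** (change of variables). *Let $x\in\mathbb M_n(M)$, and let $a,b$ be matrices over $M$.*

*(i) If $\Delta(x)=a_1b_2$, then $(U^*aU)_1\,\Delta(b)=Zx_2Z^*$.*

*(ii) If the scaling group is trivial and $R$ is completely bounded, then*
$$\Delta(x)=a_1b_2\iff R(a)_1\,\Delta(b)=x_2 .$$

*Proof.* (i) The entries of $U^*aU$ lie in $M'$, so $(U^*aU)_1$ commutes with $W$. Since $Z=W^*U_1^*W^*U_1$,
$$(U^*aU)_1W^*b_2W=W^*U_1^*(a_1b_2)U_1W=W^*U_1^*(W^*x_2W)U_1W=Zx_2Z^*.$$

(ii) By (O3), $R(a)$ is a bounded matrix and $\mathcal R=R\otimes\mathrm{id}$ is a normal involution of $M\bar\otimes B(H)$. By (Q3), $\mathcal R(W)=W^*$. For $s,t\in M$ and $Y\in M\bar\otimes B(H)$,
$$\mathcal R(Ys_1t_2)=R(s)_1\mathcal R(Y)t_2,\qquad\mathcal R(t_2Y)=t_2\mathcal R(Y).$$
These formulas are clear for elementary tensors $Y$ and follow in general by normality. Normality also lets us sum over matrix indices. Applying $\mathcal R$ in the middle step, we get
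$$a_1b_2=\Delta(x)\iff Wa_1b_2=x_2W\iff R(a)_1W^*b_2=x_2W^*\iff R(a)_1\Delta(b)=x_2 .\qquad∎$$

## 4. Proof of Theorem 1

By Lemma 1 and (O1), $\mathbb M_n(\Gamma)$ consists of the tensors $\Delta(x)$ with $\|x\|_\Gamma<\infty$, and $\|x\|_\Gamma$ is their norm. So we must compare the three norms.

**Case (b).** An irreducible representation $\pi$ of $C_0(\mathbb G)$ gives the irreducible corepresentation $(\mathrm{id}\otimes\pi)\hat W$ of $\widehat{\mathbb G}$. Hence $k=\dim\pi\le d$. The anti-homomorphism $\pi\circ R$ is a $*$-homomorphism followed by the transpose on $\mathbb M_k$, which has cb-norm $k$. Taking the supremum over $\pi$ gives $\|R\|_{cb}\le d$ on $C_0(\mathbb G)$. By normality and Kaplansky density, the same bound holds on $M$.

Since $R^2=\mathrm{id}$, every matrix $a$ over $M$ satisfies $d^{-1}\|a\|\le\|R(a)\|\le d\|a\|$. Lemmas 2 and 3(ii) give
$$\|x\|_{\rm mult}=\inf\{\|R(a)\|\|b\|:\Delta(x)=a_1b_2\}.\tag{3}$$
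Therefore $d^{-1}\|x\|_\Gamma\le\|x\|_{\rm mult}\le d\|x\|_\Gamma$.

**Case (a).** First suppose that $x$ comes from $\mu=\alpha\pi(\cdot)\beta$ as in (O2). Regard $u=(\pi\otimes\mathrm{id})V$ as a unitary matrix over $M$. Then $x=\alpha u\beta$ and $\Delta(u)=u_1u_2$, so
$$\Delta(x)=(\alpha u)_1(u\beta)_2,\qquad(\alpha u^*)_1\,\Delta(u\beta)=x_2.\tag{4}$$
Hence both $\|x\|_\Gamma$ and $\|x\|_{\rm mult}$ are at most $\|x\|_{\rm meas}$.

Conversely, let $\Delta(x)=a_1b_2$ and put $\Theta(T)=(U^*aU)Tb$. By (2) and Lemma 3(i),
$$(\Theta\otimes\mathrm{id})V=Zx_2Z^*V.$$
Since $M$ is in standard form, each $f\in L^1$ is a vector functional $\langle\,\cdot\,\eta,\zeta\rangle$. By (1) we have, entrywise,
$$\langle\Theta(\rho(f))\xi_i,\xi_i\rangle=\langle x_2Z^*V(\xi_i\otimes\eta),Z^*(\xi_i\otimes\zeta)\rangle\longrightarrow f(x).\tag{5}$$
Let $\mu$ be a pointwise cluster point of the maps $\langle\Theta(\cdot)\xi_i,\xi_i\rangle:N_0\to\mathbb M_n$. Then $\mu(\rho(f))=f(x)$ and $\|\mu\|_{cb}\le\|a\|\|b\|$. Thus $\|x\|_{\rm meas}\le\|x\|_\Gamma$.

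The same limit, with $L$ in place of $\Theta$ and $1$ in place of $Z$, gives $\|x\|_{\rm meas}\le\|x\|_{\rm mult}$. So all three norms agree.

**Weak\* topologies.** Put $P=L^1\otimes^h_{L^1}L^1$. The standard predual $Q$ of the multiplier space is the closure, in the dual of that space, of the functionals $x\mapsto f(x)$ with $f\in L^1$ [HNR, §3].

The adjoint of $\Delta:Q^*\to P^*$ sends the class of $f\otimes g$ to $f\star g\in Q$. It therefore restricts to a map $m:P\to Q$ with $m^*=\Delta$. Since $m^*$ is a complete isomorphism, so is $m$, with the same constants. Hence $\Delta$ is a weak\* homeomorphism. In case (a) the same argument applies with $N_0$ in place of $Q$ and $\rho(f\star g)$ in place of $f\star g$.

**Replacing $\widehat{\mathbb G}'$ by $\widehat{\mathbb G}$.** The opposite quantum group $\mathbb G^{op}=(M,\Sigma\Delta)$ has right fundamental unitary $\hat W$ and unitary antipode $R$. Its norm $\|\cdot\|_{\rm mult}$ is therefore the norm of $M^l_{cb}(L^1(\widehat{\mathbb G}))$.

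In case (b), formula (3) for $\mathbb G^{op}$ expresses this norm of $y$ as the infimum of $\|c\|\|b\|$ over factorizations $\Sigma\Delta(y)=R(c)_1b_2$. Applying $R\otimes R$, these are the factorizations $\Delta(Ry)=c_1R(b)_2$. So $y\mapsto\Delta(Ry)$ is an isomorphism onto $\Gamma$ with the same constants.

In case (a), the equality $\|\cdot\|_{\rm mult}=\|\cdot\|_{\rm meas}$ used only the first condition in (1). The vectors $U^*\xi_i$ satisfy that condition for $\hat W=U_1^*V^*U_1$. Hence $M^l_{cb}(L^1(\widehat{\mathbb G}))=C_0(\widehat{\mathbb G})^*$ completely isometrically, and $C_0(\widehat{\mathbb G})=U^*N_0U\cong N_0$.

The weak\* statements follow as above. ∎

## 5. Supplement: completely nuclear maps

This section is not needed for Theorem 1. It reproves a second result of [ACN], without the quantum Eberlein compactification and the Tomita algebra computation used there.

Let $\mathbb G$ be a Kac algebra. A unitary corepresentation is a unitary matrix $u$ over $M$ with $\Delta(u)=u_1u_2$. It satisfies $R(u_{jk})=u_{kj}^*$, so its transpose is also unitary.

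The irreducible corepresentations of the Bohr compactification $b\mathbb G$ are the finite-dimensional irreducible ones of $\mathbb G$ [So, D3]. Thus $\ell^1(\widehat{b\mathbb G}')$ is the space of coefficients $x=\alpha u\beta$ of direct sums $u$ of finite-dimensional unitary corepresentations. Its norm is $\|x\|_{\ell^1}=\inf\|\alpha\|\|\beta\|$. Let $\nu$ denote the completely nuclear norm.

**Theorem 2** ([ACN, Theorems 6.2 and 6.7]). *Let $\mathbb G$ be a Kac algebra as in (a) or (b), and put $\kappa=1$ or $\kappa=d$ respectively. The completely nuclear module maps $L^1\to M$ are exactly the $\Delta(x)$ with $x\in\ell^1(\widehat{b\mathbb G}')$, and*
$$\kappa^{-1}\|x\|_{\ell^1}\le\nu(\Delta(x))\le2\|x\|_{\ell^1}.$$

*Proof.* The upper bound is proved as in [ACN]. The Haagerup–Musat inequality [HM] bounds the operator projective norm of a finite sum $\sum a_k\otimes b_k$ by
$$\textstyle\|\sum a_ka_k^*\|^{1/2}\|\sum b_k^*b_k\|^{1/2}+\|\sum a_k^*a_k\|^{1/2}\|\sum b_kb_k^*\|^{1/2}.$$
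For $a=\alpha u$ and $b=u\beta$ with $u$ finite-dimensional, this equals $2\|\alpha\|\|\beta\|$. Now sum over the direct summands.

Conversely, by Lemma 1 a completely nuclear module map is some $\Delta(x)\in M\otimes^hM$, and $\|\Delta(x)\|_h\le\nu(\Delta(x))$.

We use Smith's slice theorem [Sm, Corollary 4.8]: if the slices $(\mathrm{id}\otimes f)X$ and $(f\otimes\mathrm{id})X$ of $X\in M\otimes^hM$ lie in closed subspaces $E$ and $F$ respectively, then $X\in E\otimes^hF$. Normal $f$ suffice, because by Goldstine's theorem all other slices are norm limits of normal ones. We may then write $X=\sum a_k\otimes b_k$ with $a_k\in E$ and $b_k\in F$. Here $\sum a_ka_k^*$ and $\sum b_k^*b_k$ converge in norm, and $\|a\|\|b\|$ can be taken arbitrarily close to $\|X\|_h$.

*Case (a).* By Theorem 1, $x=\alpha u\beta$ as in (4). So we may write $\Delta(x)=\sum a_k\otimes b_k$ with each $b_k$ in the closed span of the entries of $u$. Let $(\theta,K,\Omega)$ be the GNS triple of a weak\* cluster point of the states $\langle\,\cdot\,\xi_i,\xi_i\rangle$ on $B(H)$. By (5) and norm convergence,
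$$f(x)=\sum_k\big\langle\theta(\rho(f))\,\theta(b_k)\Omega,\ \theta(U^*a_k^*U)\Omega\big\rangle.\tag{6}$$

For $y\in M$, the identity $Vy_1=\Delta(y)V$ and (1) give
$$\theta(\rho(f)y)\Omega=\theta\big((\mathrm{id}\otimes f)\Delta(y)\big)\Omega.$$
Fix $j$ and define $t(e_k)=\theta(u_{jk})\Omega$. Since $\sum_ku_{jk}^*u_{jk}=1$, the operator $t$ is Hilbert–Schmidt. By the last display it intertwines $f(u)$ with $\theta(\rho(f))$. So $tt^*$ is compact and commutes with $\theta(N_0)$.

It follows that every $\theta(u_{jk})\Omega$, and hence every $\theta(b_k)\Omega$, lies in the closed span of the finite-dimensional $\theta(N_0)$-invariant subspaces of $K$. Now (6) gives $\|x\|_{\ell^1}\le\|a\|\|b\|$.

*Case (b).* Since $\|R\|_{cb}\le d$, the row and column norms of a sequence in $M$ agree up to a factor $d$. Hence $M\otimes^hM$ is a $*$-subalgebra of $M\otimes_{\min}M$, stable under $\Sigma$ and $R\otimes R$. Thus
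$$\mathcal A=\{y\in M:\Delta(y)\in M\otimes^hM\}$$
is a unital $R$-invariant $*$-algebra. Let $A$ be its norm closure.

For $y\in\mathcal A$, coassociativity shows that the normal slices of $\Delta(y)$ lie in $\mathcal A$. So $\Delta(y)=\sum a_k\otimes b_k\in A\otimes^hA$, and Lemma 3(ii) gives the norm convergent expansion
$$1\otimes y=\sum_k(R(a_k)\otimes1)\Delta(b_k).\tag{7}$$
Therefore $(A\otimes1)\Delta(A)$ spans a dense subspace of $A\otimes_{\min}A$. Applying $\Sigma(R\otimes R)$ and taking adjoints, so does $(1\otimes A)\Delta(A)$. Thus $(A,\Delta)$ is a compact quantum group.

By [Wo] it has a Haar state $h$, and its regular corepresentation on $L^2(A,h)$ is a direct sum of finite-dimensional ones. Apply $h\otimes\mathrm{id}$ to (7) with $y=x$. This exhibits $x$ as the sum of the coefficients of that corepresentation at the pairs of vectors $b_k,\,R(a_k)^*\in L^2(A,h)$. Hence $\|x\|_{\ell^1}\le\|R(a)\|\|b\|\le d\|a\|\|b\|$. ∎
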